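\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{cm}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\CayG}{\Cay(G,X\cup\mathcal{H})}
\newcommand{\Vb}{\overline{V}}
\newcommand{\FF}{\mathcal{F}}

\title{Strongly aperiodic subshifts and relative hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A subshift of finite type on a group is \emph{strongly aperiodic} if it is non-empty and the group acts on it freely. We prove that a finitely generated group hyperbolic relative to virtually polycyclic subgroups admits such a subshift if and only if it has at most one end. This settles the existence problem for all rank one lattices and for fundamental groups of finite-volume manifolds of pinched negative curvature. The result comes from a combination theorem, which also applies to parabolic subgroups that are CAT(0), Helly, almost convex or automatic: if they admit strongly aperiodic subshifts of finite type and the ambient group is one-ended, then it admits one too. The proof uses the graphs of Osajda and Valiunas to prescribe the metric on peripheral cosets. Comparing two such metrics, we show that a loxodromic period would make the golden ratio rational.
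\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a finitely generated group and $\Sigma$ a finite alphabet. A \emph{subshift of finite type} (SFT) on $G$ is the set of all labellings $G\to\Sigma$ that avoid the left translates of finitely many finite patterns. It is \emph{strongly aperiodic} if it is non-empty and none of its elements is fixed by a non-trivial element of $G$. Our conventions on subshifts and on relatively hyperbolic groups are collected in Section~\ref{sec:prelim}.

A group with a strongly aperiodic SFT has at most one end, by a theorem of Cohen \cite{Coh} (see \cite{EGM} for a reference to a correction of the proof). If it is finitely presented, then its word problem is solvable, by a theorem of Jeandel \cite{Jea1}. The basic open question in the subject is whether these are the only obstructions for finitely presented groups \cite[\S6]{Rie}. Cohen, Goodman-Strauss and Rieck \cite{CGR} answered it for hyperbolic groups. We answer it in the presence of cusps.

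\begin{thm}[Polycyclic Parabolic Subgroups]\label{thm:poly}
Let $G$ be a finitely generated group hyperbolic relative to virtually polycyclic subgroups. Then $G$ admits a strongly aperiodic SFT if and only if it has at most one end.
\end{thm}

This is a consequence of a combination theorem. Informally, we call a finitely presented group \emph{checkable} if, once some element is marked, local rules can force a height function that leads every other element down to the marked one; see Definition~\ref{defn:beacon}.

\begin{thm}[Combination Theorem]\label{thm:comb}
Let $G$ be a one-ended finitely generated group hyperbolic relative to $H_1,\ldots,H_m$, where $m\geq0$. If each $H_j$ is checkable and admits a strongly aperiodic SFT, then $G$ admits a strongly aperiodic SFT.
\end{thm}

The first strongly aperiodic SFT was built by Berger \cite{Ber} on $\Z^2$. Besides one-ended hyperbolic groups, the groups known to have one include uniform lattices in higher rank simple Lie groups \cite{Moz}, one-ended polycyclic groups \cite{Jea2,BS}, the groups $F_n\times\Z$ \cite{ABH}, and products of two finitely generated non-amenable groups with solvable word problem \cite{BSS}. For relatively hyperbolic groups, the closest earlier result is due to Dahmani and Yaman \cite{DY}. They showed that the action on the Bowditch boundary is a factor of an SFT when the parabolic subgroups have the \emph{special symbol property}; checkability is a metric strengthening of that property. Coding the boundary does not exclude loxodromic periods, since loxodromic elements fix boundary points.

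Theorem~\ref{thm:poly} applies to the motivating examples of relatively hyperbolic groups. In the following statement the cocompact case is contained in \cite{CGR}.

\begin{cor}\label{cor:lattices}
Let $G$ be a lattice in a connected rank one simple Lie group with finite centre that is not locally isomorphic to $\mathrm{SL}_2(\mathbb{R})$, or the fundamental group of a complete finite-volume manifold of pinched negative curvature and dimension at least $3$. Then $G$ admits a strongly aperiodic SFT.
\end{cor}

We do not know whether checkability can be omitted from Theorem~\ref{thm:comb}. It holds, however, for many familiar groups.

\begin{thm}[Examples of Checkable Groups]\label{thm:examples}
The following groups are checkable:
\begin{enumerate}
\item groups acting properly and coboundedly on an almost convex geodesic space, in particular almost convex, CAT(0), Helly and hierarchically hyperbolic groups;
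\item automatic groups;
\item virtually polycyclic groups.
\end{enumerate}
\end{thm}

For example, the parabolic subgroups in Theorem~\ref{thm:comb} may be any mixture of one-ended polycyclic groups, groups $F_n\times\Z$, and products of two non-amenable CAT(0) groups.

\medskip

Our main tool is the construction with which Osajda and Valiunas \cite{OV}, building on work of Antol\'in and Ciobanu \cite{AC}, proved that groups hyperbolic relative to Helly groups are Helly. They attach to each peripheral coset a Vietoris--Rips thickening of a chosen graph, and show that geodesics in the result become quasi-geodesics without backtracking in the relative Cayley graph. In effect, one may prescribe the metric on each peripheral coset up to scale and additive error. We use this freedom twice. First, we prescribe metrics that can be verified locally, and obtain the following.

\begin{thm}[Heights from Local Rules]\label{thm:height}
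Let $G$ be a one-ended finitely generated group hyperbolic relative to proper, one-ended, checkable subgroups, with Bowditch boundary $\partial G$. There are a graph $\Gamma$ with a geometric action of $G$ and a non-empty SFT with the following property. Each configuration determines, equivariantly, a point $\xi\in\partial G$ and a $1$-Lipschitz function $h\colon V(\Gamma)\to\Z$, defined up to a constant, such that $h(v)\to+\infty$ whenever $v$ tends to a point of $\partial G\setminus\{\xi\}$.
\end{thm}

Second, we add two virtually cyclic subgroups to the peripheral structure, and compare two metrics that agree along the first of them and differ by a factor of $2$ along the second. This produces a second height function, whose level sets are tilted against those of $h$. We write a Beatty sequence along each family of level sets and force the slope $\theta$ to satisfy $\theta^2+\theta=1$. A loxodromic period would make $\theta$ rational.

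Several ingredients have precedents. Coding horofunctions by their differences goes back to Gromov; see \cite{CoPa}. The plan of placing an aperiodic sequence on horospheres, whose connectedness comes from the absence of cut points, is that of \cite{CGR}. There the sequence is forced by means of the shortlex automaton and the growth rate of the group, neither of which is used here. The use of Beatty sequences as in Kari's tiles \cite{Kari} is standard, and the difference of our two metrics resembles the counting functions of Epstein and Fujiwara \cite{EF}.

\medskip

Section~\ref{sec:height} contains the proof of Theorem~\ref{thm:height}. Theorems~\ref{thm:poly} and~\ref{thm:comb} and Corollary~\ref{cor:lattices} are deduced in Section~\ref{sec:aperiodic}. Section~\ref{sec:checkable}, which depends only on Section~\ref{ssec:rules}, studies checkable groups and proves Theorem~\ref{thm:examples}.

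\section{Preliminaries}\label{sec:prelim}

Groups act on the left. Graphs are connected and, except for relative Cayley graphs, simplicial and locally finite. A \emph{ray} is a one-sided infinite path, not necessarily geodesic or injective. A set of vertices is \emph{connected} if it spans a connected subgraph.

\subsection{Local rules and potentials}\label{ssec:rules}

Let a finitely presented group $G$ act geometrically on a graph $\Gamma$ with vertex set $V$. A \emph{labelling} assigns letters of a finite alphabet to the vertices and to the ordered pairs of vertices within some fixed distance. A \emph{local rule} is a $G$-invariant condition on the restrictions of a labelling to balls of a fixed radius. Fix a large ball in $\Gamma$, and write at $g\in G$ the restriction to this ball of the $g^{-1}$-translate of a labelling. This identifies the labellings that obey finitely many given local rules, equivariantly, with an SFT on $G$. We call these labellings \emph{configurations}, and we describe an SFT by listing its data and rules.

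Since $G$ is finitely presented, $\Gamma$ becomes simply connected after filling in all closed paths of length at most some constant. We fix such a constant and call these paths \emph{short cycles}. A \emph{potential} is a function $f\colon V\to\Z$, considered up to an additive constant, whose differences along edges are bounded by a specified number. A labelling stores $f$ through these differences, subject to the rule that they sum to zero around short cycles. If $g\in G$ fixes the configuration, then
\[
\tau_f(g)=f(gv)-f(v)
\]
is an integer independent of $v$.

Suppose that $G\subseteq V$ and that $H\leq G$ is finitely generated. Given an SFT on $H$, we can require every left coset of $H$ to carry one of its configurations. We can also require that a potential $f$ has \emph{oscillation} $\sup f-\inf f$ at most $C$ on every left coset of $H$. To do so, we add labels in $\{0,\ldots,C\}$ that have the same differences as $f$ along the generators of $H$.

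\begin{defn}
Let $f$ and $k$ be potentials. An edge $uv$ with $f(u)\leq n<f(v)$ is said to \emph{cross level} $n\in\Z$. We say that $k$ is \emph{subordinate} to $f$ if each edge is given a weight in a fixed finite subset of $\N=\{0,1,\ldots\}$ for each level that it crosses, so that:
\begin{enumerate}
\item if $uv$ is an edge and $f(u)\leq f(v)$, then $k(v)-k(u)$ is the sum of the weights of $uv$;
\item edges of a short cycle that cross the same level have the same weight at that level.
\end{enumerate}
\end{defn}

The weights are part of the labelling, and both conditions are local rules. If $\Psi\colon\Z\to\Z$ is non-decreasing with bounded increments, then $\Psi\circ f$ is subordinate to $f$, with weight $\Psi(n+1)-\Psi(n)$ at level $n$.

A short cycle crosses a given level upwards and downwards equally often. Hence, for each $n$, the weights at level $n$ are the differences of a function
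\begin{equation}\label{eq:un}
u_n\colon V\to\Z
\end{equation}
that is constant on every component of $\{f\leq n\}$ and of $\{f>n\}$.

A ray $(r_i)$ is \emph{rising} for $f$ if there is $C>0$ with $f(r_j)-f(r_i)\geq (j-i)/C-C$ for all $i\leq j$.

\begin{lem}\label{lem:slopes}
Let $k$ be subordinate to $f$, and let $r$ and $r'$ be rays rising for $f$. Suppose that, for every $n$, they eventually lie in the same component of $\{f>n\}$. If $k/f\to\theta$ along $r$, then $k/f\to\theta$ along $r'$.
\end{lem}

\begin{proof}
Let $w_n(r)$ be the eventual value of $u_n(r_i)-u_n(r_0)$. As $r$ is rising, the number of times it crosses any level is uniformly bounded, so the $w_n(r)$ are bounded. The edges before $r_i$ cross only levels below $f(r_i)+O(1)$, and those after $r_i$ cross only levels above $f(r_i)-O(1)$. Therefore
\[
k(r_i)=\sum_{0\leq n<f(r_i)}w_n(r)+O(1).
\]
The values $f(r_i)$ have bounded gaps, so $k/f\to\theta$ along $r$ exactly when the Ces\`aro means of $(w_n(r))_{n\geq0}$ tend to $\theta$. The same holds for $r'$. For large $n$, a fixed path from $r_0$ to $r'_0$ lies in $\{f\leq n\}$, so $u_n(r_0)=u_n(r'_0)$. The hypothesis then gives $w_n(r)=w_n(r')$.
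\end{proof}

\begin{defn}\label{defn:beacon}
Let $H$ be a finitely presented group with a finite generating set, and let $F\colon H\to\Z$. A \emph{beacon} for $F$ is an SFT on $H$ whose configurations carry a set of elements called \emph{sources} and a potential $f$ on the Cayley graph, such that:
\begin{enumerate}
\item some configuration has source $1$ and potential $F$;
\item if a configuration has a source $p$, then it has no other source, the sets $\{f\leq n\}$ are finite, and every vertex is joined to $p$ by a path along which $f$ does not increase.
\end{enumerate}
The beacon is \emph{steep} if, in (ii), every vertex other than $p$ has a neighbour with smaller potential. The group $H$ is \emph{checkable} if it has a steep beacon for some function and some finite generating set.
\end{defn}

Nothing is asked of configurations without a source. We show in Proposition~\ref{prop:word} that a one-ended checkable group has a beacon for a word length.

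\subsection{Relatively hyperbolic groups}

Let $G$ be hyperbolic relative to $H_1,\ldots,H_m$ in the sense of \cite{Osi1}. Let $X$ be a finite symmetric generating set with $1\notin X$, and let $d_X$ be its word metric. Put $\mathcal{H}=\bigsqcup_j(H_j\setminus\{1\})$. A \emph{peripheral coset} is a left coset $P$ of some $H_j$, together with the index $j$. A \emph{$P$-edge} is an edge of $\CayG$ with endpoints in $P$ and label in the $j$th part of $\mathcal H$. We call a path \emph{reduced} if it contains at most one $P$-edge for each $P$. In the language of \cite{Osi1}, such a path does not backtrack and all its vertices are phase.

\begin{thm}[Bounded Coset Penetration {\cite[Theorem 3.23]{Osi1}}]\label{thm:bcp}
Given $\lambda\geq1$ and $c,\kappa\geq0$, there is $\varepsilon=\varepsilon(\lambda,c,\kappa)$ such that the following holds. Let $\gamma,\gamma'$ be reduced $(\lambda,c)$-quasi-geodesics in $\CayG$ whose initial vertices, and also whose terminal vertices, are at $d_X$-distance at most $\kappa$.
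\begin{enumerate}
\item Every vertex of $\gamma$ is within $d_X$-distance $\varepsilon$ of a vertex of $\gamma'$.
\item If $\gamma$ has a $P$-edge whose endpoints are at $d_X$-distance more than $\varepsilon$, then $\gamma'$ has a $P$-edge, and the initial vertices of these two edges are at $d_X$-distance at most $\varepsilon$.
\end{enumerate}
\end{thm}

An element is \emph{parabolic} if it is conjugate into some $H_j$. It is \emph{loxodromic} if it has infinite order and is not parabolic.

\begin{thm}[Osin \cite{Osi1,Osi2}]\label{thm:osin}
For $G$ as above, the following hold.
\begin{enumerate}
\item Finite and two-ended subgroups may be removed from the peripheral structure.
\item The non-parabolic elements of finite order form finitely many conjugacy classes.
\item If $G$ is infinite and all $H_j$ are proper, then $G$ has a loxodromic element. Each loxodromic element lies in a two-ended subgroup that may be added to the peripheral structure.
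\end{enumerate}
\end{thm}

Suppose now that $G$ is one-ended and that the $H_j$ are infinite and proper. The closure of an orbit in the compactified cusped space is a compactification $G\sqcup\partial G$. If $G$ acts geometrically on a graph with vertex set $V$, we transport this by an orbit map to a compact metrisable $G$-space $\Vb=V\sqcup\partial G$, in which $V$ is open, dense and discrete. We fix a metric on $\Vb$ and use the following known facts.

\begin{thm}\label{thm:boundary}
The space $\Vb$ has the following properties.
\begin{enumerate}
\item For every $\delta>0$ there is a finite subset of $V$ that meets every geodesic segment or ray of diameter at least $\delta$ in $\Vb$.
\item Each $\eta\in\partial G$ is conical or parabolic. If it is conical, there are $g_i\in G$ and distinct $a,b\in\partial G$ such that $g_i\eta\to a$, while $g_i\to b$ uniformly on compact subsets of $\Vb\setminus\{\eta\}$. If it is parabolic, its stabiliser is conjugate to some $H_j$ and acts properly and cocompactly on $\Vb\setminus\{\eta\}$.
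\item An orbit in $V$ of a conjugate of $H_j$ has just one accumulation point. A loxodromic element $g$ fixes exactly two points of $\partial G$. They are conical, and they are the limits of $g^nv$ and $g^{-n}v$ for $v\in V$.
\item If $\xi\in\partial G$ is conical, then $\partial G\setminus\{\xi\}$ is connected.
\end{enumerate}
\end{thm}

Part (i) is Karlsson's lemma \cite{Karl} for quasi-geodesics, pushed forward by Gerasimov's Floyd map \cite{Ger2}. It implies that geodesic rays converge, and that sequences at bounded distance have the same limits in $\partial G$. Parts (ii) and (iii) express geometrical finiteness of the convergence action on $\Vb$; see \cite{Bow,Ger1,Ger2}. Part (iv) follows from the connectedness of $\partial G$ \cite{Bow} and the theorem of Dasgupta and Hruska that cut points are parabolic \cite[Theorem 1.1]{DH}. For $m=0$ it is the theorem of Bowditch and Swarup \cite{Swa}.

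\subsection{The graph \texorpdfstring{$\Gamma(N)$}{Gamma(N)}}\label{ssec:GammaN}

We recall the construction of \cite[\S\S2.3--2.4]{OV}. For each $j$, let $H_j$ act geometrically on a graph $\Gamma_j$ with a base vertex $v_j$, and write
\[
\ell_j(x)=d_{\Gamma_j}(v_j,xv_j)\qquad(x\in H_j).
\]
Let $\Gamma_{j,N}$ be obtained from $\Gamma_j$ by joining all pairs of distinct vertices at distance at most $N$. The induced $G$-graph $G\times_{H_j}\Gamma_{j,N}$ consists of one \emph{copy} $\Delta_P$ of $\Gamma_{j,N}$ for each left coset $P$ of $H_j$. For $x\in P$, we write $xv_j\in\Delta_P$ for the class of $(x,v_j)$.

The graph $\Gamma(N)$ is the disjoint union of all the copies and the barycentric subdivision of $\Cay(G,X)$, together with an edge from $x$ to $xv_j$ for all $x\in G$ and all $j$. The action of $G$ on $\Gamma(N)$ is geometric. The vertices in $G$ are called \emph{free}. The distance between two free vertices is at most twice their $d_X$-distance.

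A geodesic with free endpoints has a \emph{derived path} in $\CayG$, with the same free vertices in the same order. A subdivided edge becomes an $X$-edge, and a passage through $\Delta_P$ becomes a $P$-edge.

\begin{thm}[Osajda--Valiunas]\label{thm:OV}
There are $\lambda\geq1$ and $c\geq0$ such that the following holds for all sufficiently large $N$. The derived path of any geodesic in $\Gamma(N)$ with free endpoints is a $(\lambda,c)$-quasi-geodesic, and none of its subpaths of length at least $2$ has both endpoints in one peripheral coset. In particular, it is reduced.
\end{thm}

This is \cite[Theorem 1.5]{OV} in the form established by its proof. For the range of $N$ see \cite[Assumption 3.2]{OV}. The assertion about subpaths is the absence of `vertex backtracking' given by \cite[Proposition 3.1]{OV}.

\section{Heights from local rules}\label{sec:height}

Here we prove Theorem~\ref{thm:height}. We first describe the restriction of a distance function to a peripheral coset. We then list local rules that distance functions obey, and show that these rules force the chosen descending rays to have a common limit.

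\begin{ass}\label{ass}
The group $G$ is one-ended and hyperbolic relative to proper, one-ended, checkable subgroups $H_1,\ldots,H_m$, where $m\geq0$.
\end{ass}

As the $H_j$ are finitely presented, so is $G$. The boundary $\partial G$ and the words `parabolic' and `loxodromic' always refer to this structure. Applying Theorem~\ref{thm:osin}(iii) twice, we enlarge the structure by two-ended subgroups $A=H_{m+1}$ and $B=H_{m+2}$, each containing a loxodromic element. Peripheral cosets and derived paths refer to the enlarged structure.

For each $j$ we choose a graph $\Gamma_j$ and an SFT $Z_j$ on $H_j$. For $j\leq m$, Proposition~\ref{prop:word} provides a Cayley graph $\Gamma_j$, with $v_j=1$, and a beacon $Z_j$ for $\ell_j$. For $j>m$, let $\Gamma_j$ be a simplicial line on which $H_j$ acts geometrically. In this case a configuration of $Z_j$ consists of a potential $\varphi$ on the line, with differences $\pm1$ and no local maximum, and a set of sources. We require that $pv_j$ is a local minimum for each source $p$, and that distinct sources give distinct vertices $pv_j$. We view $\varphi$ as a function on $H_j$ through the orbit map.

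For every $j$, some configuration of $Z_j$ has source $1$ and potential $\ell_j$. Moreover, a configuration with a source has only one, and its potential is bounded below.

Let $\Gamma=\Gamma(N)$ be the graph built from the $\Gamma_j$. Let $\Gamma'$ be built in the same way after replacing the line $\Gamma_{m+2}$ by its barycentric subdivision. The corresponding length functions satisfy
\begin{equation}\label{eq:lengths}
\ell'_j=\ell_j\quad(j\leq m+1),\qquad \ell'_{m+2}=2\ell_{m+2}.
\end{equation}
We use the same $N$, $\lambda$ and $c$ for both graphs, chosen so that Theorem~\ref{thm:OV} holds for both. We denote their metrics by $d$ and $d'$, and put $V=V(\Gamma)$.

\subsection{Distances on cosets}

Let $o\in G$ and let $P$ be a coset of $H_j$. We call $x\in P$ an \emph{entrance} for $\Gamma$ if $d(o,xv_j)=d(o,x)+1$. Entrances for $\Gamma'$ are defined likewise. They exist because a geodesic from $o$ to $\Delta_P$ has to enter $\Delta_P$.

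\begin{lem}\label{lem:gate}
There are integers $\mu,C\geq1$, independent of $o$ and $P$, such that:
\begin{enumerate}
\item if each of $x,x'\in P$ is an entrance for $\Gamma$ or for $\Gamma'$, then $d_X(x,x')\leq\mu$;
\item if $p\in P$ is an entrance for $\Gamma$, then the functions
\[
y\mapsto Nd(o,y)-\ell_j(p^{-1}y),\qquad y\mapsto Nd'(o,y)-\ell'_j(p^{-1}y)
\]
have oscillation at most $C$ on $P$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\gamma$ be the derived path of a geodesic from $o$ to $x$, taken in a graph for which $x$ is an entrance. If $\gamma$ had a $P$-edge, then by Theorem~\ref{thm:OV} this would be its last edge. The geodesic would then reach $x$ from $xv_j$, which is impossible for an entrance. So $\gamma$ has no $P$-edge, and neither does the analogous path $\gamma'$ from $o$ to $x'$.

If $x\neq x'$, append to $\gamma$ the $P$-edge from $x$ to $x'$. The result is a reduced $(\lambda,c+\lambda+1)$-quasi-geodesic with the same endpoints as $\gamma'$. Theorem~\ref{thm:bcp}(ii) now bounds $d_X(x,x')$, proving (i).

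Let $y\in P$. A geodesic in $\Gamma$ from $o$ to $yv_j$ enters $\Delta_P$ for the last time from some entrance $x$, so
\[
d(o,yv_j)=d(o,x)+1+\lceil\ell_j(x^{-1}y)/N\rceil .
\]
By (i), the element $p^{-1}x$ lies in a fixed finite subset of $H_j$. Hence
\[
Nd(o,y)=Nd(o,p)+\ell_j(p^{-1}y)+O(1).
\]
The same argument applies to $\Gamma'$, with the same $p$.
\end{proof}

\subsection{The rules}

Let $\varepsilon=\varepsilon(\lambda,c,2\mu)$ be given by Theorem~\ref{thm:bcp}, chosen to be an integer with $\varepsilon\geq2\mu$. We define an SFT $\Omega_0$ by the following data and rules on $\Gamma$.

\begin{enumerate}[label=\textup{(R\arabic*)}]
\item\label{R1} There is a $1$-Lipschitz potential $h$. Each vertex $v$ has a chosen neighbour $\pi(v)$ with $h(\pi(v))=h(v)-1$.
\item\label{R2} Each coset $P$ of $H_j$ carries a configuration of $Z_j$. If $\varphi_P$ is its potential, then $Nh-\varphi_P$ has oscillation at most $C$ on $P$.
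\item\label{R3} If $x\in P$ and $h(xv_j)=h(x)+1$, then $P$ has a source within $d_X$-distance $\mu$ of $x$.
\item\label{R4} There is a set $\FF$ of pairs $(x,y)\in G\times V$ with $d(x,y)\leq6\varepsilon$. It contains all pairs of free vertices with $d_X(x,y)\leq2\mu$.
\item\label{R5} If $(x,y)\in\FF$, then there is $0\leq i'\leq9\varepsilon$ such that either $(\pi^i(x),\pi^{i'}(y))\in\FF$ for some $1\leq i\leq2\varepsilon$, or $\pi(x)$ and $\pi^{i'}(y)$ lie in the same copy.
\end{enumerate}

\begin{lem}\label{lem:model}
For each $o\in G$ there is a labelling with $h=d(o,\cdot)$ that obeys these rules outside a ball about $o$, whose radius does not depend on $o$.
\end{lem}

\begin{proof}
Choose $\pi(v)$ as in \ref{R1} for each $v\neq o$, and let $\gamma_v$ be the geodesic $v,\pi(v),\ldots,o$. In each coset $P$ choose an entrance $p$ for $\Gamma$, and use a configuration of $Z_j$ with source $p$ and potential $y\mapsto\ell_j(p^{-1}y)$. Then \ref{R2} and \ref{R3} follow from Lemma~\ref{lem:gate}.

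Say that a free vertex $x$ \emph{follows} a vertex $y$ if, for every free vertex $z$ of $\gamma_x$, there is a free vertex $z'$ of $\gamma_y$ such that:
\begin{itemize}
\item $d_X(z,z')\leq\varepsilon$;
\item if $z\neq o$ and the next free vertex of $\gamma_x$ is at $d_X$-distance more than $\varepsilon$ from $z$, then $\pi(z)$ and $\pi(z')$ lie in the same copy.
\end{itemize}
Let $\FF$ consist of the pairs $(x,y)$ such that $x$ follows $y$ and $d(x,y)\leq6\varepsilon$. Theorems~\ref{thm:OV} and~\ref{thm:bcp} give \ref{R4}.

Suppose that $x$ follows $y$, and let $y^*$ be the first vertex of $\gamma_y$ with $h(y^*)\leq h(x)+2\varepsilon$. Every vertex $z'$ above has height at most $h(x)+2\varepsilon$, so $x$ follows $y^*$. The vertex $z'$ belonging to $z=x$ has height at least $h(x)-2\varepsilon$, so $d(y^*,z')\leq4\varepsilon$. Thus $(x,y^*)\in\FF$.

Now let $(x,y)\in\FF$ with $x\neq o$, and let $x'$ be the next free vertex of $\gamma_x$. If $d_X(x,x')\leq\varepsilon$, then $x'=\pi^i(x)$ with $1\leq i\leq2\varepsilon$. Since $x'$ follows $y$, the previous paragraph yields a pair $(x',\pi^{i'}(y))\in\FF$ with
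\[
i'\leq\max\{0,\,h(y)-h(x')-2\varepsilon\}\leq6\varepsilon.
\]
If $d_X(x,x')>\varepsilon$, take the vertex $z'$ belonging to $z=x$. Then $\pi(x)$ and $\pi(z')$ lie in the same copy. As $h(z')\geq h(y)-8\varepsilon$, we have $\pi(z')=\pi^{i'}(y)$ with $i'\leq9\varepsilon$. This proves \ref{R5}.
\end{proof}

\subsection{The limit point}

Fix a configuration of $\Omega_0$. By \ref{R1}, the ray $\gamma_v=(v,\pi(v),\pi^2(v),\ldots)$ is geodesic, so it converges to a point of $\partial G$.

\begin{prop}\label{prop:limit}
The rays $\gamma_x$, for $x\in G$, have a common limit $\xi$. If $f$ is any potential with $f(\pi(v))<f(v)$ for all $v$, then $f(v)\to+\infty$ whenever $v$ tends to a point of $\partial G\setminus\{\xi\}$.
\end{prop}

\begin{proof}
Suppose that one of the rays meets a copy $\Delta_P$. If $P$ has no source, then by \ref{R3} the ray never leaves $\Delta_P$. If $P$ has a source, then \ref{R2} shows that $h$ is bounded below on $P$, and hence on $\Delta_P$. So the ray leaves $\Delta_P$. By \ref{R3}, it does so at a free vertex within $d_X$-distance $\mu$ of the unique source of $P$.

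By \ref{R4}, it suffices to prove that $\gamma_x$ and $\gamma_y$ have the same limit when $(x,y)\in\FF$. Suppose first that both rays eventually stay in the same copy $\Delta_P$, where $P$ is a coset of $H_j$. If $j\leq m$, their limits agree by Theorem~\ref{thm:boundary}(iii). If $j>m$, the potential on the line tends to $-\infty$ along both rays, by \ref{R2}. It has no local maximum, so the rays tend to the same end of the line, and again their limits agree.

Suppose now that this does not happen. Then there is $(x',y')\in\FF$ with $x'\in\gamma_x\setminus\{x\}$ and $y'\in\gamma_y$. This is immediate in the first case of \ref{R5}. In the second case both rays meet a copy whose coset must have a source. They leave it at free vertices $x',y'$ with $d_X(x',y')\leq2\mu$, and \ref{R4} applies. Repeating the argument, we find infinitely many vertices of $\gamma_x$ within distance $6\varepsilon$ of $\gamma_y$. So the limits agree.

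Finally, let $x_i\to\eta\in\partial G\setminus\{\xi\}$. As $f$ is Lipschitz, we may assume that the $x_i$ are free. For large $i$, the diameters of the rays $\gamma_{x_i}$ in $\Vb$ are bounded away from zero. By Theorem~\ref{thm:boundary}(i), each of them contains a vertex $y_i$ from a fixed finite set. Hence $f(x_i)\geq f(y_i)+d(x_i,y_i)\to+\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:height}]
Let $o$ leave every finite set. A subsequence of the labellings in Lemma~\ref{lem:model} converges to a configuration, so $\Omega_0\neq\varnothing$. The remaining assertions follow from Proposition~\ref{prop:limit} with $f=h$.
\end{proof}

\section{Aperiodicity}\label{sec:aperiodic}

We keep Assumption~\ref{ass} and the notation of Section~\ref{sec:height}. Our goal is to exclude loxodromic periods. We first establish the connectivity needed in Lemma~\ref{lem:slopes}. We then apply that lemma twice: once to carry a rational slope from the axis of a period to $A$ and $B$, and once to compare $A$ with $B$.

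\subsection{Complements of horoballs}

\begin{prop}\label{prop:conn}
Let $\xi\in\partial G$ be conical, and let $D\subseteq V$ have no accumulation point other than $\xi$. Then $\Gamma\setminus D$ has a component that contains a tail of every sequence of vertices converging to a point of $\partial G\setminus\{\xi\}$.
\end{prop}

\begin{proof}
We begin by enlarging compact sets to connected ones.

\begin{cm}
Let $b\in\partial G$. Every compact $K\subseteq\Vb\setminus\{b\}$ is contained in a compact $K'\subseteq\Vb\setminus\{b\}$ such that $K'\cap V$ is connected.
\end{cm}

\begin{proof}[Proof of Claim]
Add to $K$ a geodesic from $1$ to each of its vertices, and let $K'$ be the closure of the result. Suppose that vertices $y_i\in[1,x_i]$, with $x_i\in K$, converge to $b$. For large $i$ the diameters of the segments $[y_i,x_i]$ in $\Vb$ are bounded away from zero, so these segments meet a fixed finite set. But their distance from $1$ is $d(1,y_i)\to\infty$. Hence $b\notin K'$.
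\end{proof}

We show that every $\eta\in\partial G\setminus\{\xi\}$ has a neighbourhood whose vertices lie in a single component $U(\eta)$ of $\Gamma\setminus D$. Note that $D\cup\{\xi\}$ is a compact subset of $\Vb\setminus\{\eta\}$.

\begin{description}
\item[If $\eta$ is conical] Take $g_i$, $a$ and $b$ as in Theorem~\ref{thm:boundary}(ii). By the Claim, $a$ has a compact neighbourhood $K$ with $b\notin K$ and $K\cap V$ connected. For large $i$, the point $g_i\eta$ is interior to $K$, and $g_iD\cap K=\varnothing$. So $g_i^{-1}K$ is the required neighbourhood.

\item[If $\eta$ is parabolic] Let $Q$ be its stabiliser, with a finite generating set $S$. By the Claim and cocompactness, there is a compact $K$ with $QK=\Vb\setminus\{\eta\}$ such that $K\cap V$ is connected and contains $S\cup\{1\}$. Thus $gK$ and $gsK$ share a vertex for $g\in Q$ and $s\in S$. By properness, $gK$ meets $D$ for only finitely many $g\in Q$. Since $Q$ is one-ended, there is a cofinite set $Q'\subseteq Q$ that is connected in $\Cay(Q,S)$ and contains none of these elements. The vertices of $Q'K$ then form a connected set disjoint from $D$. The complement of the compact set $(Q\setminus Q')K$ is the required neighbourhood.
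\end{description}

Since $V$ is dense, $\eta\mapsto U(\eta)$ is locally constant. It is constant by Theorem~\ref{thm:boundary}(iv).
\end{proof}

\subsection{The golden ratio}

Let $\alpha=(\sqrt5-1)/2$, so that $\alpha^2=1-\alpha$. For each $v\in V$ choose a nearest free vertex $\bar v$. Given $o\in G$, put $h(v)=d(o,v)$ and $h'(v)=d'(o,\bar v)$. The function $h'$ is Lipschitz on $\Gamma$, uniformly in $o$. So there is an integer $\Lambda\geq2$, independent of $o$, such that $\lfloor\alpha(h'-h)\rfloor$ is $(\Lambda-1)$-Lipschitz. Consider the functions
\begin{equation}\label{eq:model}
t=\lfloor\alpha h\rfloor,\qquad q=\lfloor\alpha(h'-h)\rfloor,\qquad f=\Lambda h+q,\qquad k=\lfloor\alpha f\rfloor.
\end{equation}

Write $\approx$ between functions on a coset if their difference has oscillation bounded independently of $o$ and of the coset. By Lemma~\ref{lem:gate}(ii) and \eqref{eq:lengths}, we have $h'\approx h$ on cosets of $A$ and $h'\approx2h$ on cosets of $B$. Also, $k-\Lambda t=\alpha q+O(1)$ everywhere. Hence $q\approx0$ and $k\approx\Lambda t$ on cosets of $A$. On cosets of $B$ we have
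\[
q\approx\alpha h\approx t,\qquad k-\Lambda t\approx\alpha^2h=(1-\alpha)h\approx h-t.
\]

Accordingly, we define an SFT $\Omega$ by adding to $\Omega_0$ three potentials $t$, $q$ and $k$ with the following rules, in which $f$ denotes $\Lambda h+q$.

\begin{enumerate}[label=\textup{(S\arabic*)}]
\item\label{S1} The potential $q$ is $(\Lambda-1)$-Lipschitz. The potential $t$ is subordinate to $h$, and $k$ is subordinate to $f$, with weights in $\{0,1\}$.
\item\label{S2} On each coset of $A$, both $q$ and $k-\Lambda t$ have oscillation at most $C'$.
\item\label{S3} On each coset of $B$, both $q-t$ and $k-(\Lambda-1)t-h$ have oscillation at most $C'$.
\end{enumerate}

The integer $C'$ is chosen so that the functions \eqref{eq:model} satisfy these rules for every $o$. Adding these functions to the labellings of Lemma~\ref{lem:model} and passing to a limit, we see that $\Omega\neq\varnothing$.

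\begin{prop}\label{prop:lox}
No configuration of $\Omega$ is fixed by a loxodromic element.
\end{prop}

\begin{proof}
Suppose that a loxodromic element $g$ fixes a configuration. It then fixes the point $\xi$ of Proposition~\ref{prop:limit}, so $\xi$ is conical. By \ref{R1} and \ref{S1}, both $h$ and $f$ decrease strictly from $v$ to $\pi(v)$. So their sublevel sets accumulate only at $\xi$. Proposition~\ref{prop:conn} now shows that any two rays converging to points of $\partial G\setminus\{\xi\}$ satisfy the connectivity hypothesis of Lemma~\ref{lem:slopes}, both for $h$ and for $f$. We use three such rays.

After inverting $g$ if necessary, $g^n$ tends to a point other than $\xi$. Then $h(g^n)\to+\infty$, so $\tau_h(g)>0$. Take a path from $1$ to $g$, and let $r^g$ be the concatenation of its translates by $1,g,g^2,\ldots$. This ray is rising for $h$, and along it
\[
t/h\longrightarrow\theta:=\tau_t(g)/\tau_h(g)\in\mathbb{Q}.
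\]

The two ends of the line underlying $\Delta_A$ converge to distinct points of $\partial G$, since $A$ contains a loxodromic element. Choose an end whose limit is not $\xi$. Let $r^A$ be a ray in $\Delta_A$ that moves towards this end by $N$ edges of the line at each step. Along it $h\to+\infty$. By \ref{R2}, the potential on the line therefore increases eventually in this direction, and
\[
h(r^A_i)=i+O(1).
\]
As $q$ is $(\Lambda-1)$-Lipschitz, the ray $r^A$ is rising for $f$ as well as for $h$. Define $r^B$ in $\Delta_B$ in the same way. These rays stay at bounded distance from $A$ and $B$ respectively, so the functions in \ref{S2} and \ref{S3} are bounded along them.

Lemma~\ref{lem:slopes}, applied to $t$ and $h$, gives $t=\theta i+o(i)$ at the $i$th vertex of both $r^A$ and $r^B$. By \ref{S2} and \ref{S3},
\begin{align*}
f(r^A_i)&=\Lambda i+O(1), & k(r^A_i)&=\Lambda\theta i+o(i),\\
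f(r^B_i)&=(\Lambda+\theta)i+o(i), & k(r^B_i)&=\bigl((\Lambda-1)\theta+1\bigr)i+o(i).
\end{align*}
Thus $k/f\to\theta$ along $r^A$. By Lemma~\ref{lem:slopes}, applied to $k$ and $f$, the same holds along $r^B$. Therefore
\[
\theta(\Lambda+\theta)=(\Lambda-1)\theta+1,
\]
that is, $\theta^2+\theta=1$. This equation has no rational solution.
\end{proof}

It remains to exclude the other elements, for which the usual constructions suffice.

\begin{proof}[Proof of Theorem~\ref{thm:comb}]
There is nothing to prove if some $H_j$ equals $G$, and finite $H_j$ may be discarded. The remaining $H_j$ are one-ended by Cohen's theorem \cite{Coh}. So Assumption~\ref{ass} holds, and no configuration of $\Omega$ has a loxodromic period.

For $j\leq m$, consider the SFT on $G$ in which each left coset of $H_j$ carries a configuration of a strongly aperiodic SFT on $H_j$. A non-trivial element of $xH_jx^{-1}$ preserves the coset $xH_j$, but cannot preserve the configuration on it.

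Let $s$ range over representatives of the finitely many conjugacy classes of non-trivial, non-parabolic elements of finite order. For each $s$, consider the non-empty SFT of $3$-colourings of $G$ in which $x$ and $xs$ always have different colours. None of these is fixed by $xsx^{-1}$, which sends $x$ to $xs$.

The product of $\Omega$ with these finitely many SFTs is strongly aperiodic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Necessity is Cohen's theorem. On a finite group, the injective labellings form a strongly aperiodic SFT. So let $G$ be one-ended. By Theorem~\ref{thm:osin}(i), we may assume that no peripheral subgroup is virtually cyclic. Every polycyclic group that is not virtually cyclic admits a strongly aperiodic SFT \cite{Jea2} (see also \cite{BS}), and admitting one is a commensurability invariant of finitely generated groups \cite{CaPe}. By Theorem~\ref{thm:examples}(iii), we may therefore apply Theorem~\ref{thm:comb}.
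\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lattices}]
Let $n\geq3$ be the dimension of the symmetric space or of the manifold. The group $G$ is hyperbolic relative to its cusp subgroups, which are finitely generated and virtually nilpotent, and its boundary is $S^{n-1}$ \cite{Far,Bow}. The cusp subgroups act geometrically on horospheres, so they are one-ended. A splitting of $G$ over a finite subgroup would thus be relative to them, and would disconnect the boundary \cite{Bow}. Hence $G$ is one-ended, and Theorem~\ref{thm:poly} applies.
\end{proof}

\section{Checkable groups}\label{sec:checkable}

We first show how to turn an arbitrary steep beacon into a beacon for the word length. The method is to slow the potential down until it differs by a bounded amount from a function of the word length. We then prove Theorem~\ref{thm:examples}. We write $|x|$ for word length, and normalise the function $F$ of a beacon by $F(1)=0$ unless stated otherwise.

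\subsection{Changing the potential}

Let $H$ be a finitely presented group with a fixed finite generating set.

\begin{lem}\label{lem:transfer}
If $H$ has a beacon for a function $F(x)=\Psi(|x|)+O(1)$, where $\Psi\colon\N\to\N$ is non-decreasing, then it has a steep beacon for $|x|$.
\end{lem}

\begin{proof}
Add a bounded integer label to the potential $f$, obtaining a potential $\tilde f$. The bound is chosen so that $\tilde f=\Psi(|\cdot|)$ is allowed when $f=F$. Add also a $1$-Lipschitz potential $e$. Require every vertex $x$ that is not a source to have a neighbour $y$ with $e(y)<e(x)$ and $\tilde f(y)\leq\tilde f(x)$. These rules permit the source $1$ together with $e=|\cdot|$.

In a configuration with source $p$, a path of such steps is injective and stays in a finite sublevel set of $\tilde f$. So it ends at $p$. Consequently $e(x)\geq e(p)+|p^{-1}x|$, and we have a steep beacon with potential $e$.
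\end{proof}

\begin{lem}\label{lem:slow}
Let $H$ be one-ended, with beacons for $F$ and $F'$. Let $\Psi\colon\N\to\N$ be non-decreasing with bounded increments. Suppose that $\Psi\circ F-\Psi\circ F'$ is bounded, vanishes along an injective ray, and is positive along another. Then $\Psi\circ F$ and $\Psi\circ F'$ have beacons.
\end{lem}

\begin{proof}
Superimpose the two beacons, with potentials $f$ and $f'$, and require their sources to coincide. Add potentials $k$ and $k'$ subordinate to $f$ and $f'$, and a bounded integer label $\delta$ with the same differences as $k-k'$.

Let $x_1$ and $x_2$ be the initial vertices of the two rays. For $i=1,2$, mark a set of oriented edges with colour $i$. Each vertex must have at most one incoming and at most one outgoing edge of colour $i$, and must have an outgoing one if it has an incoming one. For a source $p$, the vertex $px_i$ must have an outgoing edge of colour $i$ and no incoming one. It thus starts an injective ray of that colour. Require $\delta=0$ along edges of colour $1$, and $\delta>0$ along edges of colour $2$. By hypothesis, some configuration has source $1$, $k=\Psi\circ F$ and $k'=\Psi\circ F'$.

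Consider any configuration with a source $p$. Normalise $f$, $k$ and the functions $u_n$ of \eqref{eq:un} to vanish at $p$. Using a path from $p$ to $x$ along which $f$ does not decrease, we obtain
\[
u_n(x)\geq0,\qquad k(x)=\sum_{0\leq n<f(x)}u_n(x).
\]
Since $H$ is one-ended, $\{f>n\}$ has a cofinite component $U_n$. Let $w_n$ be the value of $u_n$ on it, and put $\sigma=\sum_{n\geq0}w_n\in[0,\infty]$. Then $\liminf_{x\to\infty}k(x)\geq\sigma$.

An injective ray has infinitely many vertices $x$ after which $f$ never drops below $f(x)$. Such a vertex lies in $U_n$ for all $n<f(x)$, so $k(x)\leq\sigma$. Thus $k$ has lower limit $\sigma$ along every injective ray. Likewise $k'$, normalised as $k-\delta$, has the same lower limit $\sigma'$ along all injective rays.

The two coloured rays give $\sigma=\sigma'$ and $\sigma\geq\sigma'+1$, so $\sigma=\infty$. Hence $k$ and $k'$ have finite sublevel sets. They are monotone along paths on which $f$ and $f'$, respectively, are monotone. So either of them can serve as the potential of a beacon.
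\end{proof}

\begin{prop}\label{prop:word}
Let $H$ be one-ended and checkable. For some finite generating set, $H$ has a steep beacon for $|x|$, and a beacon for a function of the form $a\log(1+|x|)+O(1)$ with $a>0$.
\end{prop}

\begin{proof}
Take a steep beacon for a function $F$. Then $|x|\leq F(x)\leq L|x|$ for some $L$. Let $(x_i)_{i\in\Z}$ be a geodesic line with $x_0=1$, and let $\psi(x)$ be the distance from $x$ to $\{x_i\mid i\leq0\}$.

Doubling the potential of a steep beacon and adding an arbitrary $1$-Lipschitz potential gives a steep beacon, because descending paths remain descending. So $2F+\psi$ and $2F$ have beacons. We have $0\leq\psi\leq F$. Moreover, $\psi(x_i)=0$ for $i\leq0$, and $\psi(x_i)=i\geq F(x_i)/L$ for $i>0$.

Choose $a$ with $a\log(1+1/(2L))>1$. Then Lemma~\ref{lem:slow} applies to $2F+\psi$ and $2F$, with $\Psi(n)=\lfloor a\log(1+n)\rfloor$. It gives a beacon for $\Psi(2F(x))=\Psi(|x|)+O(1)$. Lemma~\ref{lem:transfer} gives the steep beacon for $|x|$.
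\end{proof}

\subsection{Extensions}

\begin{lem}\label{lem:finite}
A group $H$ with a checkable subgroup $H_0$ of finite index is checkable.
\end{lem}

\begin{proof}
Let $R\ni1$ be a right transversal, and generate $H$ by $R$ and the generators used for a steep beacon on $H_0$. Label each $x\in H$ by some $r(x)\in R$, requiring $H_0r(xs)=H_0r(x)s$ for every generator $s$. The elements labelled $1$ form a single left coset of $H_0$. Place a configuration of the beacon on this coset, and extend its potential by $f(x)=f(xr(x)^{-1})+1$ when $r(x)\neq1$. The extension is uniformly Lipschitz, and the result is a steep beacon.
\end{proof}

\begin{prop}\label{prop:cyclic}
If $H_0$ is one-ended and checkable, then so is every group $H=H_0\rtimes\Z$.
\end{prop}

\begin{proof}
The group $H$ is finitely presented and one-ended. Proposition~\ref{prop:word} gives a beacon on $H_0$ for a function $F_0(y)=a\log(1+|y|_{H_0})+O(1)$. Generate $H$ by the generators of $H_0$ and the stable letter $z$. For a Lipschitz function $\psi\colon\Z\to\N$, put
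\[
F_\psi(z^ny)=\psi(n)+F_0(y)\qquad(n\in\Z,\ y\in H_0).
\]
This is Lipschitz on $H$, because conjugation by $z$ is bi-Lipschitz on $H_0$ and so changes $F_0$ by a bounded amount.

Place a configuration of the beacon on each coset of $H_0$, and call the sources of these configurations \emph{centres}. Require that $x$ is a centre if and only if $xz$ is. Mark centres by $-$, $0$ or $+$, allowing only the pairs $(-,-)$, $(-,0)$, $(0,+)$ and $(+,+)$ at $(x,xz)$. The new sources are the centres marked $0$. If $p$ is a source, then the centres are exactly the elements $pz^n$, and $p$ is the only source.

Add a potential on $H$ that agrees on each coset, up to a constant, with the potential of that coset. It satisfies Definition~\ref{defn:beacon}(ii) provided that it is non-decreasing and unbounded along both half-lines $(pz^{\pm n})_{n\geq0}$. Prescribing its differences between centres according to the marks, we obtain beacons for $F_1=F_{\psi_1}$ and $F_2=F_{\psi_2}$, where
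\[
\psi_1(n)=|n|,\qquad\psi_2(n)=|n|+\max\{n,0\}.
\]

Let $\lg n$ be the number of binary digits of $n$, with $\lg0=0$. The function $\lg F_2-\lg F_1$ takes values in $\{0,1\}$. At $z^n$ it equals $0$ for $n\leq0$ and $1$ for $n>0$. By Lemma~\ref{lem:slow}, there is a beacon for $\lg F_1$.

Superimpose this beacon on the construction above, with the same sources. Require its potential to be non-decreasing from $x$ to $xz$ whenever $x$ is a centre marked $0$ or $+$. It is unbounded along the positive half-line of a source, since its sublevel sets are finite. Using its differences along these edges, we obtain a beacon for $F_3=F_{\psi_3}$, where $\psi_3(n)=|n|$ for $n\leq0$ and $\psi_3(n)=\lg n$ for $n\geq0$.

Define $\lg^*n=0$ for $n\leq2$, and $\lg^*n=1+\lg^*(\lg n)$ for $n\geq3$. This function has increments $0$ and $1$. Since $\lg F_1\leq F_3\leq F_1$, the function $\lg^*F_1-\lg^*F_3$ takes values in $\{0,1\}$. At $z^n$ it equals $0$ for $n\leq0$ and $1$ for $n\geq3$. Lemma~\ref{lem:slow} thus gives a beacon for $\lg^*F_1$.

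Finally, $|z^ny|\leq|n|+|y|_{H_0}$ and $F_1$ is Lipschitz. So there is $L$ with $|x|\leq L^{F_1(x)+1}$ and $F_1(x)\leq L|x|$ for all $x\in H$. Hence $\lg^*F_1(x)=\lg^*|x|+O(1)$, and Lemma~\ref{lem:transfer} completes the proof.
\end{proof}

\subsection{Examples}

A geodesic space $Y$ with a base point $o$ is \emph{almost convex} if for every $\kappa$ there is $K$ such that any two points of a closed ball about $o$ at distance at most $\kappa$ are joined in that ball by a path of length at most $K$. For Cayley graphs this is Cannon's condition \cite{Can}. It holds with $K=\kappa$ in CAT(0) spaces and in injective spaces. Helly groups \cite{CCGHO} and hierarchically hyperbolic groups \cite{HHP} act properly and coboundedly on injective spaces. Properness is meant in the metric sense.

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
(i) Let $H$ act on $Y$ as in the statement, and choose an integer $D\geq1$ such that every point is within distance $D$ of $Ho$. Let $S=\{s\neq1\mid d_Y(o,so)\leq2D+1\}$, a finite generating set. Put $F(1)=-1$ and $F(x)=\lceil d_Y(o,xo)\rceil$ for $x\neq1$. This Lipschitz function has two properties.
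\begin{enumerate}[label=(\alph*)]
\item Every $x\neq1$ has a neighbour with a smaller value of $F$.
\item There is $K\geq3$ such that any $x,y$ with $d_S(x,y)\leq3$ are joined by a path of length at most $K$ on which $F\leq n:=\max\{F(x),F(y)\}$.
\end{enumerate}
For (a), either $x\in S$, or we move $xo$ a distance $D+1$ towards $o$ and take an orbit point within distance $D$. For (b), if $n\leq D$ we pass through $1$. Otherwise we move $xo$ and $yo$ by at most $D$ into the ball of radius $n-D$, and join them there by a path of bounded length. We subdivide it into pieces of length at most $1$, and replace the subdivision points by orbit points within distance $D$, using $xo$ and $yo$ at the ends.

Following Cannon, we use (a) and (b) to push paths down. We replace each vertex of maximal value by a lower neighbour, and reconnect consecutive vertices by (b). This contracts every loop through cycles of length at most $K+3$, so $H$ is finitely presented.

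Consider the SFT of potentials $f$ that agree on each ball of radius $K$, up to a constant, with some translate of $F$. Its sources are the strict local minima. Every other vertex has a lower neighbour, and (b) holds for $f$. So any path whose maximum is attained only in its interior can be pushed down, and all sublevel sets of $f$ are connected. If $p$ is a source, it follows that $\{f\leq f(p)\}=\{p\}$. Thus $p$ is the only source and every maximal descending path ends at $p$. This is a steep beacon.

\smallskip
(ii) Choose an automatic structure with a unique word $w_x$ for each $x\in H$, with $w_1$ empty. The group $H$ is finitely presented, and the length $F(x)$ of $w_x$ is a Lipschitz function \cite[Chapter 2]{ECH}. By regularity, there is $b$ such that every prefix of an accepted word can be completed to an accepted word by at most $b$ letters. So boundedly many prefixes represent a given $x$, and their lengths are $F(x)+O(1)$. Take the ball of radius $2b+1$ as the generating set. Deleting $b+1$ letters and completing, or passing directly to $1$, shows that each $x\neq1$ has a neighbour with a smaller value of $F$.

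Record at $x$ one \emph{node} for each prefix representing $x$, and distinguish $w_x$ as the \emph{main} node. Record the \emph{height} of each node, that is, its length, by its difference from $F(x)$. Record also its \emph{parent}, obtained by deleting the last letter. A node without a parent is a \emph{root}. Call two nodes \emph{partners} if they are prefixes of equal length of $w_x$ and $w_y$, for some equal or adjacent $x,y$. By the fellow traveller property, this symmetric relation can be recorded locally.

Consider the SFT of all such data, with a potential $f$ in place of $F$, that obey the following rules. They hold in the labelling just described.
\begin{itemize}
\item The main node at $x$ has height $f(x)$, and passing to a parent lowers the height by $1$.
\item The only partner of a root is itself, and parents of partners are partners.
\item Main nodes at adjacent vertices become partners after each is replaced by its parent a bounded number of times.
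\item Each vertex has a lower neighbour unless its main node is a root, in which case it is declared a source.
\end{itemize}
If the ancestors of a main node end in a root, then those of each adjacent main node end in the same root. So if $p$ is a source, every main node leads to the root at $p$. Hence $p$ is the only source and $f\geq f(p)$. With the last rule, this gives a steep beacon.

\smallskip
(iii) By Lemma~\ref{lem:finite}, it suffices to treat a poly-$\Z$ group $H$. If its Hirsch length is at most $2$, then it acts geometrically on a Euclidean space, and (i) applies. Otherwise $H=H_0\rtimes\Z$, where $H_0$ is a one-ended poly-$\Z$ group of smaller Hirsch length. The result follows by induction from Proposition~\ref{prop:cyclic}.
\end{proof}

\end{document}
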